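\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbf{R}}

\title[Area-minimizing foliations by the maximum principle]{Foliation of asymptotically flat ends by area-minimizing hypersurfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, secondary 49Q05, 53C12}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of He, Shi and Yu on asymptotically flat manifolds of dimension at least four with arbitrary ends. Every coordinate hyperplane $\{z=t\}$ is the asymptote of an area-minimizing hypersurface, these hypersurfaces are smooth graphs outside a fixed compact set, and for large $|t|$ they are unique and form a $C^1$ foliation. The proof rests on the fact that $\pm z-A|x|^{-\beta}$ is subharmonic on every minimal hypersurface far out in the end. It needs only decay of order $\tau>1$, and it gives existence for all $t$ with no assumption on the other ends.
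\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Area-minimizing foliations in AF manifolds with arbitrary ends}

He, Shi and Yu \cite{HSY24} constructed foliations by area-minimizing hypersurfaces in asymptotically flat (AF) manifolds of dimension between $4$ and $7$. In \cite[Theorem 1.1]{HSY} they removed the upper bound on the dimension and allowed arbitrary ends. We give a short proof of the latter theorem, in the following somewhat stronger form. The terminology is fixed at the start of Section \ref{sec:proof}. Points of the AF end are written $x=(y,z)\in\R^n\times\R$, and $S_t=\{z=t\}$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $(M^{n+1},g)$ have an AF end $E$ of order $\tau>1$, with $m\geq 2$ derivatives, and arbitrary other ends. There are a compact set $\mathbf K\subset E$ and a number $T>0$, depending only on $(E,g|_E)$, with the following properties.

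\smallskip
\noindent{\rm(1)} For each $t\in\R$ there is an area-minimizing hypersurface $\Sigma_t$ asymptotic to $S_t$, and
\[
(\Sigma_t\cap E)\setminus\mathbf K=\{(y,u_t(y)):y\in\R^n\setminus\mathbf D_t\}
\]
with $\mathbf D_t$ compact and $u_t$ smooth. If $(M,g)$ has bounded geometry, then $\Sigma_t\setminus E$ lies in a compact set independent of $t$, so all the $\Sigma_t$ are smooth outside one compact subset of $M$.

\smallskip
\noindent{\rm(2)} If $0<\beta\le\tau-1$, $\beta<n-2$ and $0\le k\le m$, then
\[
|D^k(u_t-t)|\le C\,(|y|^2+t^2)^{-(\beta+k)/2}\qquad\text{on }\R^n\setminus\mathbf D_t,
\]
where $C$ depends only on $\beta$, $k$ and $(E,g|_E)$. In particular, if $\tau\le n-1$, then for $1\le k\le m$, $\epsilon>0$ and $|y|\ge1$,
\begin{equation}\label{eq:eps}
|u_t-t|+|y|^k|D^ku_t|\le C_{k,\epsilon}\,|y|^{1-\tau+\epsilon}.
\end{equation}

\smallskip
\noindent{\rm(3)} For $|t|\ge T$, $\Sigma_t$ is the graph of a smooth function $u_t$ on all of $\R^n$. Every area-minimizing hypersurface $\Sigma$ asymptotic to $S_t$ is the disjoint union of $\Sigma_t$ and a closed subset of $\mathbf K\cup(M\setminus E)$, and $\Sigma=\Sigma_t$ if $\Sigma$ is connected or if $E$ is the only end. The map $(y,t)\mapsto(y,u_t(y))$ is a $C^1$ diffeomorphism from $\R^n\times[T,\infty)$ onto the region above $\Sigma_T$, and from $\R^n\times(-\infty,-T]$ onto the region below $\Sigma_{-T}$.
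\end{theorem}

\begin{remark}\label{rem:compare}\
\begin{itemize}
\item In \cite{HSY} it is assumed that $n/2<\tau\le n-1$, and without bounded geometry $\Sigma_t$ is obtained only for large $|t|$. Here bounded geometry enters only in the last sentence of (1), and there is no loss of $\epsilon$ in \eqref{eq:eps} when $\tau<n-1$. Our proof of the graph representation and of (2) applies to every area-minimizing hypersurface asymptotic to $S_t$.
\item In \cite{HSY} the right-hand side of \eqref{eq:eps} is printed with an extra factor $|y|^{-k}$. This is a misprint, and \eqref{eq:eps} is the form stated in \cite{HSY24}. Also, the estimate is asserted there for all $k$, while the definition of an AF end lists two derivatives of $g$. Estimates of all orders require decay of the higher derivatives of $g$, and under that hypothesis (2) holds for all $k$. Example \ref{ex:rate} justifies both corrections.
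\item When there are other ends, uniqueness can hold only up to components disjoint from the one asymptotic to $S_t$; see Example \ref{ex:neck}. This explains the wording of (3).
\end{itemize}
\end{remark}

The existence of area-minimizing hypersurfaces asymptotic to a given hyperplane goes back to Schoen and Yau \cite{SY79}. Their asymptotic behavior was studied by Carlotto \cite{Car16} and by Eichmair and Koerber \cite{EK23}. The proof in \cite{HSY} first establishes an almost monotonicity formula for off-center balls that may cross the compact part of $M$. It deduces a density estimate, smoothness by Allard's theorem, and a curvature estimate by point picking. It then uses the catenoidal barriers of \cite{SY81} and Simon's theorem on tangent cones, and it takes the decay from \cite{EK23} and the uniqueness and foliation from \cite{HSY24}. We use only the compactness and flatness theorems for minimizing boundaries, interior Schauder estimates and, for the last sentence of (1), the local lower bound on area. The second theorem of \cite{HSY}, on free boundary problems, is an application of the foliation and is not revisited here.

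\subsection{Outline of the proof}

On a minimal hypersurface $\Sigma$ the height satisfies $\Delta_\Sigma z=O(|x|^{-1-\tau})$, as noted in \cite{HSY24}. For $0<\beta<n-2$ the function $-|x|^{-\beta}$ is strictly subharmonic on $\Sigma$ far out, whatever the position of the tangent plane. If $\beta\le\tau-1$, a large multiple of it absorbs the error, so that $\pm(z-t)-A|x|^{-\beta}$ is subharmonic. No regularity of $\Sigma$ is needed to exploit this.

We apply the maximum principle twice. The first application, with $A$ linear in $|t|$, shows that $\Sigma$ misses a fixed sphere when $|t|$ is large. The second then has no inner boundary condition, and gives
\[
|z-t|\le A_1|x|^{-\beta}
\]
with $A_1$ independent of $t$. This estimate keeps the Plateau solutions from drifting away. It also makes $\Sigma$ flat at the scale $|x|$, so $\Sigma$ is a graph with the stated decay. Finally, the same power function is a supersolution for the equation satisfied by the difference of two such graphs. This yields uniqueness and the foliation together.

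The ingredients are not new. The subharmonicity of Riesz kernels on minimal submanifolds and the maximum principle for minimal currents are classical; see Harvey and Lawson \cite{HL13,HL14}. Barriers with power decay in AF ends go back to Schoen and Yau \cite{SY81}. Brendle and Wang \cite{BW26} use graphs built from powers of $|y|^2+t^2$ as barriers, under a sign condition on the mass. Passing from a thin slab to a graph is a standard use of De Giorgi's theorem. Our contribution is to prove the uniform height estimate first, which makes the density and curvature estimates unnecessary.

\subsection{Organization of the paper}
Section \ref{sec:proof} contains the definitions and the proof of Theorem \ref{thm:main}. Section \ref{sec:examples} contains the two examples mentioned in Remark \ref{rem:compare}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, $(M^{n+1},g)$ is smooth, connected, complete and without boundary. It has \emph{bounded geometry} if its sectional curvature is bounded and its injectivity radius is bounded away from zero.

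\begin{definition}
An end $E$ of $M$ is \emph{AF of order $\tau$, with $m$ derivatives,} if it is identified with $\{x\in\R^{n+1}:|x|\ge1\}$ in such a way that
\begin{equation}\label{eq:AF}
\sum_{l=0}^m|x|^l\,|\partial^l(g_{ij}-\delta_{ij})|\le C_0|x|^{-\tau}.
\end{equation}
\end{definition}

We use the following conventions.
\begin{itemize}
\item A set described by the coordinates $x=(y,z)$ is a subset of $E$. We write $e=(0,1)\in\R^n\times\R$. The symbol $D$ denotes Euclidean derivatives, and $\nabla$ refers to $g$.
\item For a Caccioppoli set $\Omega$, $P(\Omega;V)$ is its perimeter in $V$, and $\partial\Omega$ is the support of the perimeter measure. On a connected open set disjoint from $\partial\Omega$, the set $\Omega$ is \emph{constant}, that is, almost everywhere full or empty.
\item $\Omega$ is \emph{minimizing} in an open set $U$ if $P(\Omega;V)\le P(\Omega';V)$ whenever $V$ is open and $\Omega\triangle\Omega'\Subset V\Subset U$. As in \cite{HSY}, an \emph{area-minimizing hypersurface} is the boundary $\Sigma=\partial\Omega$ of a set minimizing in $M$.
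\item $\Sigma$ is \emph{asymptotic to $S_t$} if $\Sigma\cap E$ is unbounded and $z\to t$ as $|x|\to\infty$ along it.
\end{itemize}

We need three standard facts. For (a) and (b) see \cite[\S\S17, 34, 37]{Sim83}. Part (c) is the Riemannian form of De Giorgi's flatness theorem; see \cite[Part I, Theorem 1.2]{SSA77} and also \cite[Appendix A]{APS24}.

\begin{theorem}\label{thm:facts}\
\begin{itemize}
\item[(a)] If the sets $\Omega_j$ are minimizing in open sets that exhaust $U$, then a subsequence converges in $L^1_{\rm loc}(U)$ to a set minimizing in $U$, and the boundaries converge locally in the Hausdorff sense.
\item[(b)] If $M$ has bounded geometry, there are $r_0,c_0>0$ such that a set minimizing in a geodesic ball of radius $r_0$ centered on its boundary has perimeter at least $c_0$ in that ball.
\item[(c)] There are $\epsilon_0,\theta,\alpha\in(0,\frac12)$ and $\Lambda$, depending only on $n$, with the following property. Let $\hat g$ be a smooth metric on the unit ball $B_1\subset\R^{n+1}$ with $\|\hat g-\delta\|_{C^2}\le\epsilon_0$. Let $\Omega$ be minimizing in $(B_1,\hat g)$, with $0\in\partial\Omega\subset\{|z|\le\epsilon_0\}$. Then $\partial\Omega\cap\{|y|<\theta,\ |z|<\theta\}$ is the graph of a smooth function on $\{|y|<\theta\}$ whose $C^{1,\alpha}$ norm is at most $\Lambda$.
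\end{itemize}
\end{theorem}

Fix $\beta$ with $0<\beta\le\tau-1$ and $\beta<n-2$. Since \eqref{eq:AF} remains true when $\tau$ is decreased, we may assume
\[
\tau=\beta+1,\qquad\text{and we put}\qquad\kappa=\beta(n-2-\beta)>0 .
\]
Unless stated otherwise, constants depend only on $n$, $\beta$ and the bound \eqref{eq:AF} with $m=2$. In particular, they do not depend on $t$.

\subsection{Barriers and the Plateau problem}\label{sec:plateau}

Write $\sigma_t=|x-te|$.

\begin{lemma}\label{lem:barrier}
There are $R_0\ge2$ and $A_0\ge R_0^{1+\beta}$ such that, for all $t\in\R$ and $A\ge A_0$, each of the two functions
\begin{equation}\label{eq:f}
f=\pm(z-t)-A|x|^{-\beta}
\end{equation}
has the following properties on $\{|x|\ge R_0\}$:
\begin{itemize}
\item[(i)] $\tr_\Pi\nabla^2f>0$ for every hyperplane $\Pi\subset T_xM$;
\item[(ii)] $g(\nabla f,\nabla\sigma_t)>0$ wherever $f\ge0$ and $|x|\ge2|t|$.
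\end{itemize}
\end{lemma}

\begin{proof}
The Euclidean Hessian of $-|x|^{-\beta}$ is
\[
\beta|x|^{-\beta-2}\big(\delta-(\beta+2)\,d|x|\otimes d|x|\big).
\]
Its Euclidean trace over any hyperplane is at least $\kappa|x|^{-\beta-2}$. Passing to the metric $g$ changes this trace by $O(|x|^{-\beta-2-\tau})$. Moreover $|\nabla^2z|\le C|x|^{-1-\tau}=C|x|^{-\beta-2}$. Hence
\[
\tr_\Pi\nabla^2f\ge\big(A(\kappa-C|x|^{-\tau})-C\big)|x|^{-\beta-2}.
\]
Next, $Df=\pm e+A\beta|x|^{-\beta-2}x$ and $\sigma_tD\sigma_t=x-te$. If $|x|\ge2|t|$, then $|x-te|\le\frac32|x|$ and $x\cdot(x-te)\ge\frac12|x|^2$. Therefore
\[
\sigma_t\,g(\nabla f,\nabla\sigma_t)\ge\pm(z-t)+\big(A\beta(\tfrac12-C|x|^{-\tau})-C\big)|x|^{-\beta},
\]
and the first term is positive where $f\ge0$. Both assertions follow on choosing first $R_0$ and then $A_0$ large.
\end{proof}

Set
\[
R_1=2^{1/\beta}R_0,\qquad N=M\setminus\{|x|>R_1\},\qquad H_t=\{|x|>R_0,\ z<t\}.
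\]
The set $N$ contains all the other ends, and $\partial N$ is the sphere $\{|x|=R_1\}$. For $a>3|t|+R_1+1$, let $U_a=M\setminus\{\sigma_t\ge a\}$. Then $N\subset U_a$. Consider the problem
\begin{equation}\label{eq:plateau}
\text{minimize }P(\Omega;U_{a+1})\text{ among Caccioppoli sets with }\Omega\triangle H_t\subset U_a .
\end{equation}
No condition is imposed in the other ends. The set $H_t$ is a competitor with finite perimeter in $U_{a+1}$, and the constraint is closed under $L^1_{\rm loc}$ convergence. By BV compactness and lower semicontinuity there is a solution $\Omega_{a,t}$. It is minimizing in $U_a$, and $\Sigma_{a,t}=\partial\Omega_{a,t}$ agrees with $S_t$ outside $\overline{U_a}$.

\subsection{Height estimate and existence}

In the next two statements, $\Sigma=\partial\Omega$ is either an area-minimizing hypersurface asymptotic to $S_t$ or one of the Plateau solutions $\Sigma_{a,t}$.

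\begin{lemma}\label{lem:mp}
Let $A\ge A_0$ and $R\ge R_0$. If $|z-t|\le A|x|^{-\beta}$ on $\Sigma\cap\{|x|=R\}$, then the same inequality holds on $\Sigma\cap\{|x|\ge R\}$.
\end{lemma}

\begin{proof}
Otherwise one of the functions \eqref{eq:f} exceeds some $c>0$ at a point of $\Sigma\cap\{|x|\ge R\}$. Since $f\to0$ at infinity along $\Sigma$, the set
\[
Z=\Sigma\cap\{|x|\ge R,\ f\ge c\}
\]
is compact, and by hypothesis it misses $\{|x|=R\}$. Choose $\chi\in C_c^\infty(\{|x|>R\})$ with $\chi\ge0$ and $\chi=1$ near $Z$. Choose a smooth function $\phi$ with $\phi=0$ on $(-\infty,c]$ and $\phi'>0$ on $(c,\infty)$. Let $\Phi_s$ be the flow of
\[
X=-\chi\,\phi(f)\nabla f .
\]
This field vanishes near every point of $\Sigma\setminus Z$. By Lemma \ref{lem:barrier}(i), the first variation of the perimeter along $\Phi_s$ is
\[
-\int_{Z\cap\partial^*\Omega}\Big(\phi'(f)|\nabla^\Sigma f|^2+\phi(f)\tr_{T\Sigma}\nabla^2f\Big)\,d\mathcal H^n<0,
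\]
where $\partial^*\Omega$ is the reduced boundary. This is impossible if $\Sigma$ is area-minimizing in $M$.

Suppose $\Sigma=\Sigma_{a,t}$. Then $Z\subset\overline{U_a}$, and we take $\chi$ supported in $U_{a+1}$. It remains to check that $\Phi_s(\Omega)$ is a competitor in \eqref{eq:plateau} for $s\ge0$. Since $X$ vanishes near $\partial H_t$, we have $\Phi_s(H_t)=H_t$. By Lemma \ref{lem:barrier}(ii), $X\sigma_t\le0$ on $\{\sigma_t>a-1\}$, so $\Phi_s(U_a)\subset U_a$. Thus
\[
\Phi_s(\Omega)\triangle H_t=\Phi_s(\Omega\triangle H_t)\subset U_a,
\]
and we again have a contradiction.
\end{proof}

\begin{proposition}\label{prop:height}
Let $T_0=2(A_0+R_1)$ and $A_1=A_0+R_0^\beta T_0$. If $|t|>T_0$, then $\Sigma\cap\partial N=\emptyset$. For every $t$,
\begin{equation}\label{eq:height}
|z-t|\le A_1|x|^{-\beta}\qquad\text{on }\Sigma\cap\{|x|\ge R_1\}.
\end{equation}
\end{proposition}

\begin{proof}
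On the whole sphere $\{|x|=R_0\}$ we have $|z-t|\le R_0+|t|\le(A_0+R_0^\beta|t|)R_0^{-\beta}$. By Lemma \ref{lem:mp},
\[
|z-t|\le(A_0+R_0^\beta|t|)\,|x|^{-\beta}\qquad\text{on }\Sigma\cap\{|x|\ge R_0\}.
\]
This gives \eqref{eq:height} for $|t|\le T_0$. At a point of $\Sigma$ with $|x|=R_1$ it gives $|t|-R_1\le A_0+\frac12|t|$, that is, $|t|\le T_0$. So for $|t|>T_0$ there is no such point. In that case the hypothesis of Lemma \ref{lem:mp} with $R=R_1$ and $A=A_0$ is vacuous, and \eqref{eq:height} follows.
\end{proof}

If $\partial\Omega$ misses the sphere $\partial N$, then $\Omega$ is constant near that sphere. Extending this constant over $N$ deletes $\partial\Omega\cap N$ and leaves the rest of $\partial\Omega$ unchanged. We call this operation \emph{filling in $N$}.

\begin{proposition}\label{prop:exist}
For each $t$ there is an area-minimizing hypersurface $\Sigma_t$ asymptotic to $S_t$, and $\Sigma_t\cap N=\emptyset$ if $|t|>T_0$. If $M$ has bounded geometry, the sets $\Sigma_t\cap N$ lie in one compact set.
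\end{proposition}

\begin{proof}
By Theorem \ref{thm:facts}(a), along a sequence $a\to\infty$ the sets $\Omega_{a,t}$ converge to a set minimizing in $M$. Let $\Sigma_t$ be its boundary. The bound \eqref{eq:height} passes to the limit on $\{|x|>R_1\}$. For a fixed large $R$, the connected sets
\[
V_\pm=\{|x|>R,\ \pm(z-t)>1\}
\]
miss $\Sigma_{a,t}$ and extend beyond $\overline{U_a}$. Hence $\Omega_{a,t}$ is full on $V_-$ and empty on $V_+$, and so is the limit. Every vertical line with $|y|>R$ therefore meets $\Sigma_t$. Thus $\Sigma_t$ is asymptotic to $S_t$.

Let $|t|>T_0$. Then $\Sigma_{a,t}$ misses $\partial N$, and filling in $N$ is admissible in \eqref{eq:plateau}. So $\Sigma_{a,t}\cap N=\emptyset$, and $\Sigma_t$ misses $\Int N$. It also misses $\partial N$, by Proposition \ref{prop:height}.

Now assume bounded geometry, and let $d=\dist(\cdot,\partial N)$ on $N$. It suffices to bound $d$ on $\Sigma_{a,t}\cap N$ uniformly in $a$ and $t$. Suppose instead that $\Omega_j=\Omega_{a_j,t_j}$ has a boundary point $p_j\in N$ with $d(p_j)\to\infty$. Comparison with $\Omega_j\setminus N$ gives $P(\Omega_j;\Int N)\le\mathcal H^n(\partial N)$. So a subsequence converges in $\Int N$ to a minimizing set $\Omega_\infty$ of finite perimeter. By Theorem \ref{thm:facts}(b), there is $d_0>0$ with $d<d_0$ on $\partial\Omega_\infty$. The compact shell $\{d_0\le d\le d_0+1\}$ misses $\partial\Omega_\infty$, so for large $j$ the sets $\Omega_j$ and $\Omega_\infty$ agree near it, by Theorem \ref{thm:facts}(a). Replacing $\Omega_j$ by $\Omega_\infty$ on $\{d>d_0\}$ creates no new boundary and deletes the boundary near $p_j$. This contradicts the minimality of $\Omega_j$ in \eqref{eq:plateau}.
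\end{proof}

\subsection{Smoothness and decay outside a compact set}

The graph of a function $u$ is minimal if and only if
\begin{equation}\label{eq:mse}
\mathcal M(u):=h^{ij}(x,Du)\,D_{ij}u+q(x,Du)=0,\qquad x=(y,u(y)).
\end{equation}
Here, with $F_i=\partial_i+p_i\partial_z$ and $\Gamma$ the Christoffel symbols of $g$,
\[
\big(h^{ij}(x,p)\big)=\big(g(F_i,F_j)\big)^{-1},\qquad q(x,p)=h^{ij}\,(dz-p_l\,dy^l)\big(\Gamma(F_i,F_j)\big).
\]
Thus $h^{ij}$ is a smooth function of $(g,p)$, and $q$ is linear in $\partial g$ with coefficients smooth in $(g,p)$. Write
\[
\rho_t(y)=(|y|^2+t^2)^{1/2}.
\]

\begin{proposition}\label{prop:graph}
There is $R_2>R_1$ with the following property. Let $t\in\R$, and let $\Sigma$ be any area-minimizing hypersurface asymptotic to $S_t$. Then the part of $\Sigma\cap\{|x|\ge R_1\}$ lying over $G_t=\{\rho_t>R_2\}\subset\R^n$ is the graph of a smooth function $u:G_t\to\R$, and
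\begin{equation}\label{eq:decay}
|D^k(u-t)|\le C_k\,\rho_t^{-\beta-k}\qquad(0\le k\le m),
\end{equation}
where $C_k$ also depends on the bounds for $\partial^lg$, $l\le k$, in \eqref{eq:AF}. Moreover, $u-t$ is locally bounded in $C^{2,\alpha}$, uniformly in $t$ and $\Sigma$.
\end{proposition}

\begin{proof}
Put $\Sigma^*=\Sigma\cap\{|x|\ge R_1\}$. By \eqref{eq:height},
\begin{equation}\label{eq:rho}
\big||x|-\rho_t(y)\big|\le|z-t|\le A_1\qquad\text{on }\Sigma^*.
\end{equation}
Let $x_0=(y_0,z_0)\in\Sigma^*$ with $y_0\in G_t$, and let $r=\rho_t(y_0)/4$. If $R_2\ge4(A_1+R_1)$, then $B_r(x_0)\subset\{|x|\ge2r\}\subset\{|x|\ge R_1\}$. Rescale this coordinate ball to $B_1$. The rescaled metric $\hat g_{ij}(\xi)=g_{ij}(x_0+r\xi)$ satisfies $\|\hat g-\delta\|_{C^l}\le C_lr^{-\tau}$ for $l\le m$. By \eqref{eq:height}, the rescaled hypersurface lies in the slab
\[
|\xi_{n+1}|\le 2A_1(2r)^{-\beta}r^{-1}\le Cr^{-\tau}.
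\]
Take $R_2$ so large that Theorem \ref{thm:facts}(c) applies and $\theta r>2A_1$. By \eqref{eq:rho}, every point of $\Sigma^*$ over the ball $\{|y-y_0|<\theta r\}$ then has $|z-z_0|<\theta r$. So over this ball $\Sigma^*$ is a single smooth graph.

It follows that the projection of $\Sigma^*$ to $\R^n$ meets $G_t$ in an open set. The projection is closed, because $\Sigma^*$ is closed and has bounded height. It is also unbounded. Since $G_t$ is connected, the projection contains $G_t$. This defines $u$.

The rescaled function $\hat u(\eta)=r^{-1}(u(y_0+r\eta)-z_0)$ satisfies $|\hat u|\le Cr^{-\tau}$ and $\|\hat u\|_{C^{1,\alpha}}\le\Lambda$ on $\{|\eta|<\theta\}$. It solves \eqref{eq:mse} for the metric $\hat g$. Regard this as a linear equation for $\hat u$ with source term $-q$. Suppose that $2\le l\le m$ and that $\hat u$ is bounded in $C^{l-1,\alpha}$ on some ball. Then the coefficients $h^{ij}$ are uniformly elliptic and bounded in $C^{l-2,\alpha}$, and $\|q\|_{C^{l-2,\alpha}}\le C_lr^{-\tau}$. The interior Schauder estimates \cite[Chapter 6]{GT} give $\|\hat u\|_{C^{l,\alpha}}\le C_lr^{-\tau}$ on a smaller ball. By induction this holds for all $l\le m$. Scaling back gives the $C^{2,\alpha}$ bound and \eqref{eq:decay} for $k\ge1$. The case $k=0$ is \eqref{eq:height}.
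\end{proof}

\subsection{Uniqueness and foliation}

Let $T>\max\{T_0,\,R_2+2A_1\}$. If $|t|\ge T$, then $G_t=\R^n$. So for every area-minimizing hypersurface $\Sigma$ asymptotic to $S_t$, the set $\Sigma\cap\{|x|\ge R_1\}$ is an entire graph.

Let $u$ and $\tilde u$ be two such graph functions, belonging to heights $t$ and $s$ with $|t|,|s|\ge T$ and $|s-t|\le1$. Put $u^\lambda=(1-\lambda)u+\lambda\tilde u$, and let
\[
L=\ell^{ij}D_{ij}+\ell^iD_i+\ell
\]
be the average over $\lambda\in[0,1]$ of the linearization of $\mathcal M$ at $u^\lambda$. Then
\[
L(\tilde u-u)=\mathcal M(\tilde u)-\mathcal M(u)=0 .
\]

\begin{lemma}\label{lem:compare}
If $T$ is large enough, the following hold.
\begin{itemize}
\item[(i)] If $v\in C^2(\R^n)$, $Lv\ge0$ and $\limsup_{|y|\to\infty}v\le0$, then $v\le0$.
\item[(ii)] $|\tilde u-u-(s-t)|\le|s-t|\,\rho_t^{-\beta}\le\frac12|s-t|$ on $\R^n$.
\end{itemize}
\end{lemma}

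\begin{proof}
Write $\rho=\rho_t\ge T$. For $|p|\le1$ and $|x|$ large, the coefficients of \eqref{eq:mse} satisfy
\begin{gather*}
|h^{ij}-\delta^{ij}|\le C(|x|^{-\tau}+|p|),\qquad|\partial_ph^{ij}|\le C,\\
|\partial_zh^{ij}|+|\partial_pq|\le C|x|^{-1-\tau},\qquad|\partial_zq|\le C|x|^{-2-\tau}.
\end{gather*}
On the graph of $u^\lambda$ we have $|x|\ge\rho/2$, and $|Du^\lambda|+\rho|D^2u^\lambda|\le C\rho^{-\tau}$ by \eqref{eq:decay}. The coefficients $\ell^{ij}$, $\ell^l$ and $\ell$ are the respective averages of
\[
h^{ij},\qquad\partial_{p_l}h^{ij}D_{ij}u^\lambda+\partial_{p_l}q,\qquad\partial_zh^{ij}D_{ij}u^\lambda+\partial_zq .
\]
Hence
\[
|\ell^{ij}-\delta^{ij}|+\rho|\ell^i|+\rho^2|\ell|\le C\rho^{-\tau}.
\]
The function $w=\rho^{-\beta}$ has Euclidean Laplacian
\[
-\beta\rho^{-\beta-2}\big(n-(\beta+2)|y|^2\rho^{-2}\big)\le-\kappa\rho^{-\beta-2}.
\]
Since $|L1|=|\ell|\le C\rho^{-\beta-3}$, for large $T$ we obtain $w\le\frac12$ and
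\begin{equation}\label{eq:super}
Lw+|L1|\le(-\kappa+C\rho^{-1})\,\rho^{-\beta-2}<0 .
\end{equation}

If (i) fails, then $v/(1+w)$ attains a positive maximum $\mu$. At the maximum point, $v-\mu(1+w)$ attains its maximum value $0$, so $L(v-\mu(1+w))\le0$ there. This contradicts $Lv\ge0$ and $L(1+w)<0$.

For (ii), let $v=\pm(\tilde u-u-(s-t))-|s-t|w$. Then $v\to0$ at infinity, and $Lv=\mp(s-t)L1-|s-t|Lw\ge0$ by \eqref{eq:super}. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_t$ be given by Proposition \ref{prop:exist}, $u_t$ by Proposition \ref{prop:graph}, and $T$ by Lemma \ref{lem:compare}. Set $\mathbf K=\{1\le|x|\le R_2+A_1\}$.

(1) By \eqref{eq:rho}, $(\Sigma_t\cap E)\setminus\mathbf K$ is the graph of $u_t$ over the open set
\[
\{y\in G_t:|(y,u_t(y))|>R_2+A_1\}.
\]
This set contains $\{|y|>R_2+A_1\}$, so its complement $\mathbf D_t$ is compact. The assertion under bounded geometry is contained in Proposition \ref{prop:exist}.

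(2) For the exponent $\beta$ fixed above, this is \eqref{eq:decay}. For another admissible exponent, apply Proposition \ref{prop:graph} with that exponent to the same hypersurface. This gives the estimate where $\rho_t$ exceeds a constant independent of $t$. On the remaining bounded range of $\rho_t$ it follows from \eqref{eq:decay} by enlarging $C$. To obtain \eqref{eq:eps}, choose the exponent in $(0,\tau-1)$ and within $\epsilon$ of $\tau-1$.

(3) Let $|t|\ge T$. Since $\Sigma_t\cap N=\emptyset$, the whole of $\Sigma_t$ is the entire graph of $u_t$. Let $\Sigma$ be any area-minimizing hypersurface asymptotic to $S_t$. Lemma \ref{lem:compare}(ii) with $s=t$ shows that $\Sigma\cap\{|x|\ge R_1\}=\Sigma_t$. Hence $\Sigma$ is the disjoint union of the closed sets $\Sigma_t$ and $\Sigma\cap N$. The latter is empty if $\Sigma$ is connected. It is also empty if $E$ is the only end, because then $N$ is compact and filling in $N$ is an admissible variation.

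We turn to the dependence on $t$, keeping all heights in the range $|t|\ge T$. By Lemma \ref{lem:compare}(ii) and the local $C^{2,\alpha}$ bounds, $u_s\to u_t$ in $C^2_{\rm loc}$ as $s\to t$. Let $L_t$ be the linearization of $\mathcal M$ at $u_t$. The quotient $(u_s-u_t)/(s-t)$ differs from $1$ by at most $\rho_t^{-\beta}$. It solves a linear equation whose coefficients are locally bounded in $C^{0,\alpha}$ and converge to those of $L_t$. By the Schauder estimates, every sequence $s\to t$ has a subsequence along which the quotients converge in $C^2_{\rm loc}$ to a solution of
\begin{equation}\label{eq:jacobi}
L_tv=0,\qquad|v-1|\le\rho_t^{-\beta}.
\end{equation}
By Lemma \ref{lem:compare}(i) with $\tilde u=u=u_t$, this problem has only one solution $v_t$. Therefore $\partial_tu_t$ exists and equals $v_t$. The same compactness and uniqueness argument, applied to the solutions $v_s$ of \eqref{eq:jacobi}, shows that $v_s\to v_t$ locally uniformly as $s\to t$.

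Thus $u_t(y)$ is $C^1$ in $(y,t)$, and $\frac12\le\partial_tu_t\le\frac32$. It follows that $(y,t)\mapsto(y,u_t(y))$ is a $C^1$ diffeomorphism from $\R^n\times[T,\infty)$ onto $\{z\ge u_T(y)\}$, and from $\R^n\times(-\infty,-T]$ onto $\{z\le u_{-T}(y)\}$.
\end{proof}

\section{Two examples}\label{sec:examples}

These examples concern only the formulation of Theorem \ref{thm:main}. They are not used in its proof.

\begin{example}\label{ex:rate}
Let $M$ be Euclidean space with standard coordinates $\bar x=(\bar y,\bar z)$. Let $\psi$ be smooth, with $|D\psi|\le\frac12$ and $D^l\psi=O(|\bar x|^{1-\tau-l})$ for $l\le3$. The chart $y=\bar y$, $z=\bar z+\psi(\bar x)$ satisfies \eqref{eq:AF} with $m=2$. On an area-minimizing hypersurface asymptotic to $S_0$ we have $\bar z\to0$ at infinity. By the convex hull property the hypersurface is $\{\bar z=0\}$, so $u_0(y)=\psi(y,0)$.

If $\psi$ is a small multiple of $(1+|\bar x|^2)^{(1-\tau)/2}$, then $|u_0|$ is comparable to $|y|^{1-\tau}$. Hence the exponent $1-\tau$ in \eqref{eq:eps} cannot be lowered.

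Next, let $\eta$ be a bump function with $\partial_1^4\eta(0)\ne0$, let $\epsilon_j=2^{-j^2}$, and for large $j_0$ take
\[
\psi(\bar x)=\sum_{j\ge j_0}\epsilon_j^{7/2}\,\eta\big((\bar x-2^je_1)/\epsilon_j\big).
\]
The derivatives of $\psi$ up to order three decay faster than any power, but $D^4u_0$ is unbounded. So \eqref{eq:AF} with $m=2$ does not imply \eqref{eq:eps} for all $k$.
\end{example}

\begin{example}\label{ex:neck}
Let $M$ be a two-ended Schwarzschild manifold with horizon outside $E$, and let $B$ be the region behind the horizon. Add to \eqref{eq:plateau} the constraint $\Omega\cap B=\emptyset$. Since $B$ is foliated by spheres that are mean convex toward the second end, removing $B$ from a compactly supported variation does not increase its perimeter. The solutions are therefore still minimizing in $U_a$. Lemma \ref{lem:mp} applies to them, because its flows are supported in $E$. As $a\to\infty$ we obtain an area-minimizing hypersurface asymptotic to $S_t$. For $t\ge T$, the limit set is full below $\Sigma_t$ in $\{|x|>R_1\}$, hence near $\partial N$, and it is empty on $B$. Its boundary thus consists of $\Sigma_t$ and a nonempty subset of $N$.
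\end{example}

\end{document}
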